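\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}_e}

\title[$\lambda_1$ and $\delta$-hyperbolicity: a direct proof]
{Bottom of the spectrum and hyperbolicity of plane Hilbert geometries:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbois and Vernicos proved that a plane Hilbert geometry is Gromov
hyperbolic exactly when the bottom of its spectrum is positive. We give a
short elementary proof, with explicit constants. One implication comes from
a single test function, the other from an integration by parts along the
lines through a boundary point.
\end{abstract}

\maketitle

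\section*{Introduction}

This note gives a direct proof of a theorem of B.~Colbois and C.~Vernicos
\cite{CV06}, which recognises the Gromov hyperbolic convex domains of the
plane by the bottom of their spectrum.

The Riemannian model is the spectral gap of H.~P.~McKean \cite{McK70}. On a
Cartan--Hadamard manifold of curvature at most $-1$, the volume density grows
exponentially along geodesic rays, and an inequality in one variable does the
rest. A Hilbert metric is in general too irregular to have a curvature. We
shall see that McKean's argument applies to it all the same.

We first fix the notation. A \emph{convex domain} is a nonempty bounded open
convex set $\C\subset\R^n$. If $a,p,q,b$ lie in this order on a chord with
ends $a,b\in\partial\C$, the Hilbert distance from $p$ to $q$ is
\[
d_\C(p,q)=\frac12\ln[a,p,q,b],\qquad
[a,p,q,b]=\frac{|q-a|}{|p-a|}\cdot\frac{|p-b|}{|q-b|}.
\]
Segments are geodesics, and closed balls are compact. The associated Finsler
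norm is
\[
F_\C(p,v)=\frac12\Bigl(\frac1{\tau_+}+\frac1{\tau_-}\Bigr),\qquad
\tau_\pm=\sup\{\tau>0: p\pm\tau v\in\C\}.
\]
We write $F_\C^*$ for the dual norm and $TB_\C(p)$ for the closed unit ball of
$F_\C(p,\cdot)$. The Hilbert measure $\mu_\C$ has density
$h_\C(p)=\omega_n/\vol TB_\C(p)$, where $\vol$ is Lebesgue measure and
$\omega_n$ is the volume of the Euclidean unit ball. The bottom of the
spectrum is
\[
\lambda_1(\C)=\inf_f
\frac{\int_\C F_\C^*(df)^2\,d\mu_\C}{\int_\C f^2\,d\mu_\C},
\]
where $f\neq0$ is Lipschitz with compact support in $\C$. The distance, the
norm, the measure and $\lambda_1$ are projectively invariant. They may
therefore be computed in any affine chart containing $\C$, with the
conventions $1/\infty=0$ and $|q-a|/|p-a|=1$ if $a$ is at infinity.

A geodesic triangle is \emph{$\delta$-slim} if every point of each side is
within $\delta$ of the union of the two others. The domain is
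\emph{$\delta$-hyperbolic} if all its geodesic triangles are $\delta$-slim,
and \emph{Gromov hyperbolic} if this holds for some $\delta$. A triangle is
\emph{straight} if its sides are segments.

The two theorems below are those of \cite{CV06}, with the constants made
explicit.

\begin{theo}\label{main}
A convex domain $\C$ of the plane is Gromov hyperbolic if and only if
$\lambda_1(\C)>0$. More precisely:
\begin{enumerate}
\item if $\lambda_1(\C)\ge\lambda>0$, then $\C$ is
$7(3+13/\sqrt\lambda)$-hyperbolic;
\item if $\C$ is $\delta$-hyperbolic, then
$\lambda_1(\C)\ge e^{-16\delta}/32$.
\end{enumerate}
\end{theo}

\begin{theo}\label{sections}
A convex domain $\C\subset\R^n$, $n\ge2$, is Gromov hyperbolic if and only if
$\inf_P\lambda_1(\C\cap P)>0$, where $P$ ranges over the affine planes
meeting $\C$. Statements \textup{(1)} and \textup{(2)} hold with this infimum
in place of $\lambda_1(\C)$.
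\end{theo}

In \cite{CV06}, the first implication rests on the semicontinuity of
$\lambda_1$ and on compactness theorems of J.-P.~Benz\'ecri \cite{Ben60} and
Y.~Benoist \cite{Ben03} for the space of convex domains. The second uses the
coarse linear isoperimetric inequality, volume bounds for balls, Finsler
versions of the coarea formula and of Cheeger's inequality, and an
approximation by regular domains. Colbois and Vernicos later found a simpler
proof of the second implication, valid in all dimensions \cite{CV07}. It
combines bounded local geometry, a theorem of J.~Cao \cite{Cao00} and
Cheeger's inequality; a discretisation step behind it is justified in
\cite{Ver09}. None of these tools is needed here. The only result we quote is
the classical description of the Hilbert geometry of a triangle as a normed
plane \cite{dlH93}.

The proof goes as follows. In Section~\ref{one} we start from a triangle that
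is not slim. It contains a large ball, as B.~Colbois, C.~Vernicos and
P.~Verovic observed \cite[\S1]{CVV08}. On that ball the metric of $\C$ is
comparable to the flat metric of the triangle itself, which supplies a test
function.

In Section~\ref{two} we send a boundary point to infinity, so that $\C$
becomes the region above a convex graph. Slim triangles force the width of
this region to grow by a definite factor whenever the height doubles. This is
the density estimate that McKean's argument requires. Growth conditions of
this kind are known to characterise hyperbolicity: see Benoist's
quasisymmetric convexity \cite{Ben03} and, closest to ours, the expansion
property of T.~Wang and A.~Zimmer \cite{WZ24}. We prove the version we need
in a few lines. Comparing a tangent ball with its central section and then
applying Fubini's theorem is a device used for the cylinder in \cite{CV07}.

\section{A positive bottom of the spectrum implies $\delta$-hyperbolicity}
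\label{one}

\begin{theo}\label{slim}
If $\C$ is a convex domain of the plane and $\lambda_1(\C)\ge\lambda>0$, then
every straight triangle of $\C$ is $(3+13/\sqrt\lambda)$-slim.
\end{theo}

We write $d=d_\C$, and $B(p,R)$ for the open balls of this distance. The
following remark will serve twice:
\begin{equation}\label{between}
\begin{gathered}
\text{if $d(u,p)+d(p,v)=d(u,v)$ and $q$ is within $D$ of both $u$ and $v$,}\\
\text{then $d(q,p)\le2D$.}
\end{gathered}
\end{equation}
Indeed $d(u,v)\le2D$, so one of $u,v$ is within $D$ of $p$.

The first lemma is the one from \cite[\S1]{CVV08}, with a slightly different
constant.

\begin{lemma}\label{ball}
If a straight triangle of a plane convex domain is not $3R$-slim, $R>0$, then
its interior $T$ contains a ball $B(q,R)$.
\end{lemma}

\begin{proof}
Name the vertices $a,b,c$ so that some $p\in[a,b]$ is at distance more than
$3R$ from $[a,c]\cup[c,b]$. In particular the vertices are not collinear. The
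points of $\overline T$ at distance $2R$ from $p$ form an arc, with one point
on each segment from $p$ to $[a,c]\cup[c,b]$. This arc runs from $[a,p]$ to
$[p,b]$, so one of its points $q$ is at the same distance $D$ from these two
segments. By \eqref{between}, $D\ge R$. The distance from $q$ to the two
other sides exceeds $3R-2R$. Hence the connected set $B(q,R)$ meets
$\overline T$ and misses $\partial T$, and so it lies in $T$.
\end{proof}

The second lemma is the one-dimensional computation behind Birkhoff's
contraction theorem \cite{Bir57}. Put $k=\coth1$, so that $k^4<3$.

\begin{lemma}\label{compare}
If $T$ is a convex domain with $B(p,1)\subset T\subset\C$, then
\[
F_\C(p,\cdot)\le F_T(p,\cdot)\le k\,F_\C(p,\cdot).
\]
\end{lemma}

\begin{proof}
Identify a chord of $\C$ through $p$ projectively with $(-1,1)$, sending $p$
to $0$. It meets $B(p,1)$ in $(-1/k,1/k)$. Thus it meets $T$ in an interval
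$(-\tau_-,\tau_+)$ with $1\le1/\tau_\pm\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slim}]
Let $r=\sqrt{18/\lambda}$ and $R=r+1$. Since $3R\le3+13/\sqrt\lambda$, it is
enough to rule out a straight triangle that is not $3R$-slim. Suppose there
is one, and take $B(q,R)\subset T$ as in Lemma~\ref{ball}.

The Hilbert geometry of $T$ is a normed plane \cite{dlH93}: identify $T$
projectively with the positive quadrant, and take the logarithms of the
coordinates. In particular a $d_T$-ball of radius $s$ has $\mu_T$-measure
$\pi s^2$. Let $f=\max\{r-d_T(q,\cdot),0\}$ on $T$, and $f=0$ elsewhere. Then
\[
\int_T F_T^*(df)^2\,d\mu_T\le\pi r^2,\qquad
\int_T f^2\,d\mu_T=\int_0^r(r-s)^2\,2\pi s\,ds=\frac{\pi r^4}6 .
\]
If $p$ is in the support of $f$, then $d(q,p)\le d_T(q,p)\le r$, and so
$B(p,1)\subset T$. By Lemma~\ref{compare}, we have $F_\C^*\le kF_T^*$ and
$k^{-2}h_T\le h_\C\le h_T$ on this support. Therefore
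\[
\lambda_1(\C)\le\frac{k^2\,\pi r^2}{k^{-2}\,\pi r^4/6}<\frac{18}{r^2}=\lambda,
\]
a contradiction.
\end{proof}

Segments need not be the only geodesics of a Hilbert geometry. The next lemma,
a standard fact valid in any dimension, takes care of the others.

\begin{lemma}\label{straight}
If all straight triangles of $\C$ are $\delta$-slim, then $\C$ is
$7\delta$-hyperbolic.
\end{lemma}

\begin{proof}
Let $p$ lie on a geodesic $\gamma$ from $a$ to $b$. Then $[a,p]\cup[p,b]$ is
also a geodesic. Since $[a,b]$ is connected, one of its points $q$ is within
$\delta$ of both $[a,p]$ and $[p,b]$, and \eqref{between} gives
$d(p,q)\le2\delta$. If $p'\in[a,b]$ satisfies $d(a,p')=d(a,p)$, then
$d(q,p')=|d(a,q)-d(a,p)|\le2\delta$, so $d(p,p')\le4\delta$. Thus $\gamma$
lies within $2\delta$ of $[a,b]$, and $[a,b]$ within $4\delta$ of $\gamma$.
Comparing a geodesic triangle with the straight triangle on the same vertices
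shows that it is $(2\delta+\delta+4\delta)$-slim.
\end{proof}

Theorem~\ref{slim} and Lemma~\ref{straight} prove
Theorem~\ref{main}\,(1).

\section{From $\delta$-hyperbolicity to a spectral gap}\label{two}

We now prove Theorem~\ref{main}\,(2). Throughout, $\C$ is a
$\delta$-hyperbolic convex domain of the plane, the index $\C$ is omitted, and
\[
\varepsilon=\tfrac14e^{-8\delta}.
\]

Choose $\xi\in\partial\C$ and send a supporting line at $\xi$ to infinity. The
chords ending at $\xi$ become parallel half-lines, which we take to be
vertical and pointing upwards. Then
\[
\C=\{(x,y): x\in I,\ y>g(x)\}
\]
for a convex function $g$ on an open interval $I$. We call $t(x,y)=y-g(x)$
the \emph{height}. It is a positive concave function on $\C$. We shall
integrate along the vertical lines, and for this we need the following
estimate.

\begin{prop}\label{tail}
For $x\in I$ and $s>0$, let $h_x(s)=h(x,g(x)+s)$. Then
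\[
H_x(s):=\int_s^\infty h_x(u)\,du\le Ks\,h_x(s),
\qquad\text{where }K=\frac{2\ln2}{\varepsilon}.
\]
\end{prop}

\subsection{Segments of almost constant height}

Let $\beta=\frac12\ln t$. For all $p,q\in\C$,
\begin{equation}\label{lip}
|\beta(p)-\beta(q)|\le d(p,q),
\quad\text{with equality on vertical lines.}
\end{equation}
Indeed, if $a,p,q,b$ lie in this order on a chord, the concavity and
positivity of $t$ give $t(q)/t(p)\le|q-a|/|p-a|\le[a,p,q,b]$. Both
inequalities are equalities if $q$ is vertically above $p$. Exchanging $p$ and
$q$ gives \eqref{lip}.

Hyperbolicity is used only in the next lemma.

\begin{lemma}\label{short}
If $s\le t\le2s$ along a segment $[p,q]$, then $d(p,q)\le4\delta+\ln2$.
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of $[p,q]$ for $d$, and let $z=p+(0,N)$ with $N>0$.
The closed ball of radius $\delta$ about $m$ meets $[p,z]\cup[q,z]$. Let
$N\to\infty$. The ball is compact, so it contains a point $m'$ of the upward
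vertical half-line from $p$ or of the one from $q$, say the former. By
\eqref{lip},
\[
d(p,m')=\beta(m')-\beta(p)\le\delta+\beta(m)-\beta(p)\le\delta+\tfrac12\ln2 .
\]
Hence $d(p,q)=2d(p,m)\le2d(p,m')+2\delta\le4\delta+\ln2$.
\end{proof}

\subsection{The density along a vertical line}

\begin{proof}[Proof of Proposition~\ref{tail}]
Translations and shears $(x,y)\mapsto(x,y-\sigma x)$ preserve Lebesgue
measure, vertical lines and heights. So we may assume that $x=0$ and
$g\ge g(0)=0$. Let $p_s=(0,s)$ and
\[
w_\pm(s)=\sup\{u>0:(\pm u,s)\in\C\},\qquad
\varphi(s)=\frac12\Bigl(\frac1{w_+(s)}+\frac1{w_-(s)}\Bigr).
\]
The widths $w_\pm$, possibly infinite, are nondecreasing. Thus
$\varphi(s)=F(p_s,(1,0))>0$ is nonincreasing.

\smallskip
\noindent\textbf{First step: the widths grow.}
Let $0<u<w_+(s)$ and $q=(u,2s)$. Since $0\le g<s$ on $[0,u]$, the height stays
between $s$ and $2s$ along $[p_{2s},q]$. Keeping one factor of the
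cross-ratio, and then using Lemma~\ref{short}, we get
\[
\frac1{1-u/w_+(2s)}\le e^{2d(p_{2s},q)}\le\frac1\varepsilon,
\qquad\text{that is,}\qquad
\frac1{w_+(2s)}\le\frac{1-\varepsilon}u .
\]
Let $u\to w_+(s)$, and argue in the same way for $w_-$. This gives
\begin{equation}\label{decay}
\varphi(2s)\le(1-\varepsilon)\varphi(s).
\end{equation}

\noindent\textbf{Second step: the widths control the density.}
The tangent ball $TB(p_s)$ contains the rhombus with vertices
$(\pm1/\varphi(s),0)$ and $(0,\pm2s)$. Since $\C\subset\{y>0\}$, we have
$F(p_s,v)\ge|v_2|/(2s)$ for $v=(v_1,v_2)$, so the ball lies in the strip
$|v_2|\le2s$. It is convex and centrally symmetric, so none of its horizontal
chords is longer than the central one, of length $2/\varphi(s)$. Its area is
therefore between $4s/\varphi(s)$ and $8s/\varphi(s)$, and
\begin{equation}\label{density}
\frac{\pi\varphi(s)}{8s}\le h_0(s)\le\frac{\pi\varphi(s)}{4s}.
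\end{equation}

To conclude, cut $[s,\infty)$ at the points $2^js$ and apply \eqref{decay} and
\eqref{density}:
\[
H_0(s)\le\frac{\pi\ln2}4\sum_{j\ge0}\varphi(2^js)
\le\frac{\pi\ln2}{4\varepsilon}\,\varphi(s)\le Ks\,h_0(s).\qedhere
\]
\end{proof}

\subsection{The bottom of the spectrum}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Let $f$ be Lipschitz with compact support in $\C$, and let
$f_x(s)=f(x,g(x)+s)$. This function has compact support in $(0,\infty)$, and
$H_x'=-h_x$. Integration by parts and Proposition~\ref{tail} give
\[
\int_0^\infty f_x^2\,h_x\,ds=\int_0^\infty2f_xf_x'\,H_x\,ds
\le K\int_0^\infty|f_x|\,|2sf_x'|\,h_x\,ds .
\]
At height $s$ the vector $(0,2s)$ has norm $1$, so $|2sf_x'|\le F^*(df)$
almost everywhere in $\C$. Integrating in $x$, we obtain
\[
\int_\C f^2\,d\mu\le K\int_\C|f|\,F^*(df)\,d\mu .
\]
By the Cauchy--Schwarz inequality,
\[
\lambda_1(\C)\ge\frac1{K^2}=\frac{e^{-16\delta}}{64(\ln2)^2}
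\ge\frac{e^{-16\delta}}{32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
The distance $d_{\C\cap P}$ is the restriction of $d_\C$. So if $\C$ is
$\delta$-hyperbolic, so are its plane sections, and Theorem~\ref{main}\,(2)
applies to each of them. Conversely, suppose that
$\lambda_1(\C\cap P)\ge\lambda>0$ for all $P$. Every straight triangle lies in
a plane section, so it is $(3+13/\sqrt\lambda)$-slim by Theorem~\ref{slim}.
Lemma~\ref{straight} completes the proof.
\end{proof}

\begin{rem}
The same argument gives a quantitative form of the theorem of \cite{CV07}: a
$\delta$-hyperbolic convex domain of $\R^n$, $n\ge2$, satisfies
$\lambda_1\ge e^{-16\delta}/(8n^2)$. Now $x$ ranges over an open convex subset
of $\R^{n-1}$, and only the proof of Proposition~\ref{tail} changes. Let
$A(s)$ be the $(n-1)$-volume of the central horizontal section of $TB(p_s)$.
The first step applies in every horizontal direction, so $1/A$ is
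nonincreasing and satisfies \eqref{decay}. In the second step the rhombus
becomes a double cone, and the central section is the largest by the
Brunn--Minkowski inequality. Hence $4sA(s)/n\le\vol TB(p_s)\le4sA(s)$, and
Proposition~\ref{tail} holds with $K=n\ln2/\varepsilon$. The converse fails
for $n=3$, as the cylinder of \cite{CV07} shows.
\end{rem}

\end{document}
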